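\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainagain}{Theorem 1}
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\dist}{dist}

\title{A short proof that cycle lengths in expanders are well distributed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $\alpha$-expander, each set $U$ containing at most half of the vertices has at least $\alpha|U|$ neighbors outside itself. Friedman and Krivelevich proved that a large $n$-vertex $\alpha$-expander has a cycle of length between $\ell$ and $\ell+O(1/\alpha)$ for each integer $\ell\in[a_1\log n,a_2n]$, where $a_1=O(1/\alpha)$ and $a_2=2^{-O(\log(1/\alpha)/\alpha)}$. We give a short, self-contained proof that uses a single breadth-first search tree. It needs no assumption on the size of $n$, and it gives $a_2=\Omega(\alpha^3)$, confirming the polynomial dependence that Friedman and Krivelevich predicted.
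\end{abstract}

\section{Introduction}

Informally, an expander is a graph without bottlenecks: to cut a set of vertices off from the rest, one has to delete proportionally many others. To make this precise, write $N_G(U)$ for the set of vertices of $G$ that lie outside $U$ and are adjacent to some vertex of $U$.

\begin{defn*}
Given $0<\alpha\le1$, we call an $n$-vertex graph $G$ an \textit{$\alpha$-expander} if all sets $U\subseteq V(G)$ with $|U|\le n/2$ satisfy $|N_G(U)|\ge\alpha|U|$.
\end{defn*}

Krivelevich's survey \cite{K} is an introduction to these graphs. (In \cite{FK} the condition is imposed up to size $\lceil n/2\rceil$, so everything proved here holds for that definition too.)

Our subject is the set $L(G)$ of lengths of cycles in an $\alpha$-expander $G$. Expanders can have logarithmic girth, so $L(G)$ may begin only at order $\log n$. It may also have gaps throughout. Replacing the edges of a bounded degree expander by paths of length $m$ gives an $\Omega(1/m)$-expander whose cycle lengths are all multiples of $m$ (see \cite[Section~4]{K}). The main theorem of Friedman and Krivelevich says that, over a range of linear length, gaps of larger order cannot occur.

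\begin{thm*}[{\cite[Theorem~1]{FK}}]
Given $0<\alpha\le1$, one can choose positive $A=O(1/\alpha)$, $a_1=O(1/\alpha)$ and $a_2=2^{-O(\log(1/\alpha)/\alpha)}$ with the following property. If $n$ is sufficiently large and $G$ is an $n$-vertex $\alpha$-expander, then $L(G)$ meets $[\ell,\ell+A]$ for all integers $\ell\in[a_1\log n,a_2n]$.
\end{thm*}

In their concluding remarks they predicted that the exponential dependence on $\alpha$ can be made polynomial. Martinsson and Steiner \cite{MS} later used the theorem as a black box to find cycles of all residues modulo a given integer under a suitable condition on $\alpha$. Liu and Montgomery \cite{LM} developed methods that give cycles of exact lengths under much weaker expansion (see also \cite{M}), but these need large degrees and do not apply to the subdivided graphs above. We know of no earlier proof of the theorem other than the original one.

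\subsection*{Our results}

We give a short proof of the following stronger statement.

\begin{thm}\label{thm:main}
Let $0<\alpha\le1$, and let $G$ be an $\alpha$-expander on $n\ge2$ vertices. If $\ell$ is an integer with
\[
\frac{4\log n}{\alpha}\le\ell\le\frac{\alpha^3n}{5000},
\]
then some cycle of $G$ has length between $\ell$ and $\ell+78/\alpha$.
\end{thm}

The general plan is that of \cite{FK} (see also \cite[Section~7.4]{K}): find a long path through small subtrees lying in a few consecutive levels of a search tree, and close portions of the path into cycles through the tree. The original proof has two difficult steps, and we replace each by a short observation.

The first is to make the subtrees small. In \cite{FK} this is done by a modified search with capped degrees, which causes the exponential loss. We take an ordinary breadth-first search tree and discard the vertices that have many descendants. Each level has few of these, since its vertices have disjoint sets of descendants.

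The second is to connect the two ends of the path through the tree by disjoint routes of controlled length. For this, \cite{FK} reserves a second tree in advance and links it to the path using Menger's theorem. We reserve nothing. Once the path is found, we take two consecutive subtrees on it that lie in different branches at the lowest common ancestor of the whole path. Any later subtree lies in a different branch from at least one of these two, so one of them is always a valid starting point. With these two changes, there is also no longer any need to pass to expanding subgraphs.

The remaining ingredients are known. Deleting every $k$th level of a search tree is the shifting technique of Baker \cite{B}. Growing a path towards the large component is the Gy\'arf\'as path argument \cite{G}. Closing cycles across the branches at a lowest common ancestor goes back to Bondy and Simonovits \cite{BS} and Verstra\"ete \cite{V}. It is used to count cycle lengths in \cite{SV} and in \cite[Theorem~2]{FK}.

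Section~2 contains the whole proof, which relies on no outside result. Section~3 has some remarks on its scope.

\subsection*{Notation and terminology}

Logarithms are binary, and lengths of paths and cycles count edges. We identify subtrees and components with their vertex sets when convenient. Let $T$ be a rooted tree. Its $i$th \textit{level} consists of the vertices at distance $i$ from the root. We write $T_v$ for the subtree formed by $v$ and all its descendants. The \textit{branches} at $v$ are the trees $T_w$, where $w$ is a child of $v$. The \textit{root} of a subtree of $T$ is its vertex closest to the root of $T$. A \textit{BFS tree} of a connected graph $G$ is a rooted spanning tree in which distances from the root are the same as in $G$. Each edge of $G$ then has its ends in the same level or in adjacent levels.

\section{Gaps between cycle lengths are short}

Throughout this section $G$ is an $\alpha$-expander on $n\ge2$ vertices, with $0<\alpha\le1$.

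\subsection{Auxiliary facts}

Expansion enters only through two standard facts (compare \cite[Sections~3 and~5]{K}).

\begin{lem}\label{lem:diam}
The graph $G$ is connected, with diameter at most $(2\log n)/\alpha$.
\end{lem}

\begin{proof}
Let $r=\lfloor(\log n)/\alpha\rfloor$. If a ball of radius $r$ had at most $n/2$ vertices, then by expansion the concentric ball of radius $r+1$ would have at least $(1+\alpha)^{r+1}\ge2^{\alpha(r+1)}>n$ vertices, which is impossible. Hence any two balls of radius $r$ intersect.
\end{proof}

\begin{lem}\label{lem:giant}
If $X\subseteq V(G)$ and $|X|<\alpha n/4$, then $G-X$ has a component with more than $n/2$ vertices.
\end{lem}

\begin{proof}
Suppose not. Collect components of $G-X$, largest first, until their union $U$ has at least $n/4$ vertices. Either $U$ is a single component or all components have fewer than $n/4$ vertices, and in both cases $|U|\le n/2$. Thus $|X|\ge|N_G(U)|\ge\alpha n/4$, a contradiction.
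\end{proof}

This component is unique, and we denote it by $K(X)$. If $X\subseteq X'$ and $|X'|<\alpha n/4$, then $K(X')\subseteq K(X)$.

\subsection{The main lemma and its proof}

\begin{lem}\label{lem:chain}
Let $T$ be a BFS tree of $G$, and let $k>12/\alpha$ be an integer. Then $T$ has disjoint subtrees $S_1,\dots,S_t$ with roots $r_1,\dots,r_t$, where $t>n/k^3$, such that:
\begin{enumerate}
\item[(1)] $S_1\cup\dots\cup S_t$ lies within $k$ consecutive levels of $T$;
\item[(2)] $S_1\cup\dots\cup S_t$ contains no proper ancestor of any $r_i$;
\item[(3)] for each $i<t$, some edge of $G$ joins $S_i$ to $S_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition the vertices into $k$ classes according to their level modulo $k$, and let $X$ be a smallest class. Then $|X|\le n/k$, so $K=K(X)$ is defined. Since $K$ is connected, the levels it meets are consecutive. These levels are disjoint from $X$, so there are fewer than $k$ of them.

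Let $H=\{v\in K:|T_v|>k^2\}$. As $v$ ranges over one level, the trees $T_v$ are disjoint. So $H$ has at most $n/k^2$ vertices in each level, and $|H|\le n/k$.

Call the components of the forest $T[K\setminus H]$ \textit{pieces}. A piece with root $r$ is contained in $T_r$, and so has at most $k^2$ vertices. Moreover, $r$ has no proper ancestor $u\in K\setminus H$. Otherwise the path in $T$ from $u$ to $r$ would use only levels that meet $K$, so it would avoid $X$ and lie in $K$. It would also avoid $H$, as $|T_u|\le k^2$. Then $u$ would belong to the piece whose root is $r$, which is absurd. Thus every sequence of distinct pieces satisfies (1) and (2).

To get (3) we choose the pieces greedily. When $S_1,\dots,S_i$ have been chosen, with $0\le i\le n/k^3$, the set $Y_i=X\cup H\cup S_1\cup\dots\cup S_i$ satisfies
\[
|Y_i|\le\frac{2n}{k}+ik^2\le\frac{3n}{k}<\frac{\alpha n}{4}.
\]
Hence $K_i=K(Y_i)\subseteq K\setminus H$ is defined. It is a union of unchosen pieces, since each of these is connected and avoids $Y_i$. We always take $S_{i+1}$ inside $K_i$. For $i=0$ the choice is arbitrary. For $i\ge1$, the set $K_i$ is one of the components left when $S_i$ is deleted from the connected graph $G[K_{i-1}]$. So some edge joins $S_i$ to a vertex of $K_i$, and we let $S_{i+1}$ be the piece containing that vertex. This produces $t=\lfloor n/k^3\rfloor+1$ pieces.
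\end{proof}

\subsection{Proof of Theorem 1}

It remains to turn this sequence of subtrees into cycles. We recall the statement.

\begin{mainagain}
Let $0<\alpha\le1$, and let $G$ be an $\alpha$-expander on $n\ge2$ vertices. If $\ell$ is an integer with $(4\log n)/\alpha\le\ell\le\alpha^3n/5000$, then some cycle of $G$ has length between $\ell$ and $\ell+78/\alpha$.
\end{mainagain}

\begin{proof}
Let $T$ be a BFS tree of $G$. By Lemma~\ref{lem:diam} its depth is at most $\ell/2$. Apply Lemma~\ref{lem:chain} with $k=\lfloor12/\alpha\rfloor+1\le13/\alpha$. This gives subtrees $S_1,\dots,S_t$ with $t>\alpha^3n/13^3>2\ell$.

Let $z$ be the lowest common ancestor of $r_1,\dots,r_t$. By (2), $z$ is none of these roots, so each $S_i$ lies in a branch at $z$. By the choice of $z$ they do not all lie in the same branch, so some $S_p$ and $S_{p+1}$ lie in different branches. Reversing the sequence if necessary, we may assume that $p\le t/2$, and then $p+\ell\le t$. Keep only $S_p,\dots,S_{p+\ell}$, and rename them $S_0,\dots,S_\ell$, with roots $r_0,\dots,r_\ell$. Now $S_0$ and $S_1$ lie in different branches.

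Using (3), join $S_0,\dots,S_\ell$ into a tree $F\subseteq G$ by adding one edge between each two consecutive subtrees. For $0\le i,j\le\ell$ put
\[
f(i,j)=\dist_T(z,r_i)+\dist_F(r_i,r_j)+\dist_T(r_j,z).
\]
This function has two properties.
\begin{enumerate}
\item[(a)] \textit{If $S_i$ and $S_j$ lie in different branches, then $f(i,j)\in L(G)$.} Indeed, the path from $r_i$ to $r_j$ in $T$ then passes through $z$, and by (2) its internal vertices avoid $F$. Together with the path from $r_i$ to $r_j$ in $F$, it forms a cycle of length $f(i,j)$ (see Figure~\ref{fig:cycle}).
\item[(b)] \textit{Changing one of $i,j$ by $1$ changes $f(i,j)$ by at most $3k$.} Indeed, by (1), consecutive roots are at distance at most $2k$ in $F$, and their levels differ by at most $k$.
\end{enumerate}

For each $1\le j\le\ell$, choose $i\in\{0,1\}$ such that $S_i$ and $S_j$ lie in different branches, and set $c_j=f(i,j)$. By (a) every $c_j$ is a cycle length, and by (b) we have $|c_{j+1}-c_j|\le6k$. If $xy$ is the edge of $F$ between $S_0$ and $S_1$, then
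\[
c_1=f(0,1)=\dist_T(z,x)+1+\dist_T(y,z)\le\ell+1.
\]
On the other hand $c_\ell\ge\ell$, since the corresponding cycle meets each of $S_1,\dots,S_\ell$. So the first $c_j$ that is at least $\ell$ is at most $\ell+6k\le\ell+78/\alpha$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[dashed,gray] (-1.1,0.5)--(9.1,0.5);
\draw[dashed,gray] (-1.1,-1.3)--(9.1,-1.3);
\draw[<->] (9.3,0.5)--(9.3,-1.3);
\node[right] at (9.3,-0.4) {$k$ levels};
\foreach \x in {0,2,4,6,8}
  {\draw[fill=gray!15] (\x,0) -- ++(-0.7,-1.1) -- ++(1.4,0) -- cycle;}
\draw (4.5,1.6)--(2,0);
\draw (4.5,1.6)--(4,0);
\draw (4.5,1.6)--(8,0);
\draw[red,very thick] (2.5,2.5)--(0,0)--(0.35,-0.9)--(1.65,-0.9)--(2,-0.45)
  --(2.35,-0.9)--(3.65,-0.9)--(4,-0.45)--(4.35,-0.9)--(5.65,-0.9)--(6,0)
  --(4.5,1.6)--cycle;
\foreach \x in {0,2,4,6,8} {\fill (\x,0) circle (2pt);}
\fill (2.5,2.5) circle (2pt);
\node[above] at (2.5,2.5) {$z$};
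\node[left] at (0,0) {$r_0$};
\node[left] at (2,0) {$r_1$};
\node[right] at (6,0) {$r_j$};
\end{tikzpicture}
\caption{A cycle of length $f(0,j)$. If $S_j$ lies in the branch of $S_0$, we start from $r_1$ instead.}
\label{fig:cycle}
\end{figure}

\section{Concluding remarks}

Since Theorem~\ref{thm:main} does not require $n$ to be large in terms of $\alpha$, it also applies when $\alpha$ tends to zero with $n$. Its range of lengths is non-empty once $\alpha\ge C((\log n)/n)^{1/4}$, for a suitable absolute constant $C$.

The proof used only that $G$ has small radius and no small separator. Thus the same argument gives the following, for every integer $k\ge2$. Let $G$ be a connected graph of radius $D$ on $n\ge2$ vertices, in which deleting at most $3n/k$ vertices always leaves a component with more than $n/2$ vertices. Then $L(G)$ meets $[\ell,\ell+6k]$ for all integers $\ell\in[2D,n/(2k^3)]$.

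The subdivided expanders in the introduction show that the error term $O(1/\alpha)$ has the right order. We do not know the right order of the upper end of the range. For $\alpha\le1/2$, the complete bipartite graph with parts of sizes $\alpha n$ and $(1-\alpha)n$ is an $\alpha$-expander with no cycle longer than $2\alpha n$, so the answer lies between $\Omega(\alpha^3n)$ and $O(\alpha n)$. Does Theorem~\ref{thm:main} hold, with an error term $O(1/\alpha)$, for $\ell$ up to $c\alpha n$, where $c>0$ is an absolute constant?

\begin{thebibliography}{99}

\bibitem{B}
B. S. Baker,
{\it Approximation algorithms for NP-complete problems on planar graphs}, Journal of the ACM 41, 153--180, 1994.

\bibitem{BS}
J. A. Bondy and M. Simonovits,
{\it Cycles of even length in graphs}, Journal of Combinatorial Theory, Ser. B 16, 97--105, 1974.

\bibitem{FK}
L. Friedman and M. Krivelevich,
{\it Cycle lengths in expanding graphs}, Combinatorica 41, 53--74, 2021; arXiv:1912.11011.

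\bibitem{G}
A. Gy\'arf\'as,
{\it Problems from the world surrounding perfect graphs}, Zastosowania Matematyki 19, 413--441, 1987.

\bibitem{K}
M. Krivelevich,
{\it Expanders --- how to find them, and what to find in them}, Surveys in Combinatorics 2019, London Mathematical Society Lecture Note Series 456, 115--142, 2019; arXiv:1812.11562.

\bibitem{LM}
H. Liu and R. Montgomery,
{\it A solution to Erd\H{o}s and Hajnal's odd cycle problem}, Journal of the American Mathematical Society 36, 1191--1234, 2023.

\bibitem{MS}
A. Martinsson and R. Steiner,
{\it Cycle lengths modulo $k$ in expanders}, European Journal of Combinatorics 109, 103642, 2023; arXiv:2204.09107.

\bibitem{M}
R. Montgomery,
{\it Recent progress in graph theory using expansion}, arXiv:2607.26049, 2026.

\bibitem{SV}
B. Sudakov and J. Verstra\"ete,
{\it Cycle lengths in sparse graphs}, Combinatorica 28, 357--372, 2008.

\bibitem{V}
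J. Verstra\"ete,
{\it On arithmetic progressions of cycle lengths in graphs}, Combinatorics, Probability and Computing 9, 369--373, 2000.

\end{thebibliography}
\end{document}
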